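\documentclass[10pt,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bo}{\boldsymbol{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\allowdisplaybreaks

\begin{document}
\title{Competition of Wireless Providers for Users with Arbitrary Concave Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-stage game of Gaji\'c, Huang and Rimoldi, in which $J$ providers sell limited resources to users with different channels and utilities. Their main theorem gives a unique and socially optimal equilibrium when every user has relative risk aversion below one. We remove this hypothesis and allow random prices, with efficient rationing of excess demand. An equilibrium always exists. If demand is elastic above $H$ times the market clearing prices, every equilibrium is within a factor $1+\ln H$ of the optimal welfare. This factor is tight, and the case $H=1$ contains the earlier theorem. We then give guarantees that hold for all concave utilities. If each user's channel qualities differ by at most a factor $\gamma$, then $\Theta(1+\ln\gamma)$ providers are necessary and sufficient for a bounded loss. For providers of comparable size, the worst-case factor tends to exactly $1+\ln\gamma$ as $J$ grows. For pure equilibria we determine the required number of providers exactly.
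\end{abstract}

\section{Introduction}

A wireless user who can move freely among providers ought to benefit from their rivalry. Radio propagation works against this. A provider with a much better channel to some users can charge them a premium, and may prefer idle spectrum to a lower price. The resulting loss depends on how users react to prices and on how many rivals are within reach.

Gaji\'c, Huang and Rimoldi \cite{GHR} modeled this market as a game in which providers post prices and users then choose their purchases. Their main theorem \cite[Theorem 5]{GHR} identifies the social optimum and its Lagrange multipliers as the only subgame perfect equilibrium. It concerns deterministic prices, and it assumes that every utility satisfies
\begin{equation}
-xu_i''(x)/u_i'(x)<1\quad\text{for all }x>0. \label{eq:rra}
\end{equation}
Under \eqref{eq:rra} even a monopolist sells its whole supply, so the theorem does not measure what competition contributes. The condition also excludes every bounded utility, and hence every application whose value saturates.

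We analyze the game without \eqref{eq:rra} and obtain the following results.

\begin{itemize}
\item \emph{Existence and a Tight Efficiency Bound}: An equilibrium exists for all concave utilities and all channels. If demand is elastic above $H$ times the market clearing prices $\bp^*$, then equilibrium prices lie between $\bp^*$ and $H\bp^*$. The ratio of optimal to equilibrium welfare is at most $1+\ln H$, which is best possible for every $H$ and $J$.

\item \emph{Uniqueness under a Weaker Hypothesis}: If $H=1$, which is strictly weaker than \eqref{eq:rra}, then $\bp^*$ is the only equilibrium, even among random and correlated prices.

\item \emph{Competition in Place of Elasticity}: Let $\gamma$ be the largest ratio of two channel qualities of one user, and let $J\ge2$. If $J\ge1+50\ln\gamma$, the welfare ratio has a bound that is independent of the utilities and of the number of users. If $J<1+\ln\gamma$, it can be unbounded. For providers of comparable size, its worst case tends to $1+\ln\gamma$ as $J\to\infty$.

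\item \emph{Exact Threshold for Pure Equilibria}: Let $\Delta\le2\ln\gamma$ be the projective diameter of the channel matrix. For pure equilibria with $J\ge2$, a bounded ratio is guaranteed if and only if $J\ge\Delta$. This threshold fails for random prices.
\end{itemize}

Section~\ref{sec:model} sets up the game, and Section~\ref{sec:opt} treats the underlying optimization problem. Section~\ref{sec:game} gives the results in terms of $H$, and Section~\ref{sec:number} those in terms of the channels. Section~\ref{sec:examples} contains the matching examples and shows that our main bounds also hold without rationing, as in \cite{GHR}. Earlier work is reviewed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Problem Formulation}
\label{sec:model}

\subsection{Provider competition game}
There are $J$ providers and finitely many users. Provider $j$ owns $Q_j>0$ units of a divisible resource, and $c_{ij}>0$ is its \emph{channel quality offset} to user $i$. If user $i$ buys $q_{ij}\ge0$ units from provider $j$, the \emph{effective resource} of the user and the \emph{sales} of the provider are
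\[
x_i=\sum_jc_{ij}q_{ij},\qquad y_j=\sum_iq_{ij}.
\]
In Stage I the providers simultaneously post unit prices $p_j\ge0$. In Stage II the users buy. User $i$ receives $u_i(x_i)-\sum_jp_jq_{ij}$, and provider $j$ receives $p_jy_j$. We call $\bq$ \emph{feasible} if $\by\le\bQ$, and provider $j$ \emph{sold out} if $y_j=Q_j$.

Vector inequalities, the minimum $\wedge$ and the maximum $\vee$ are taken coordinatewise. The vector $(s,\bp_{-j})$ is $\bp$ with $p_j$ replaced by $s$.

\subsection{Model assumptions}

\begin{assumption}\label{as:u}
\emph{(Utilities):} Each $u_i$ is continuous, increasing and strictly concave on $[0,\infty)$, and differentiable on $(0,\infty)$. We normalize $u_i(0)=0$ and allow $u_i'(0)=\infty$.
\end{assumption}

The formulation in \cite{GHR} does not say who is served when requests exceed a supply. Random prices make such a rule necessary, and we use the standard one from capacity-constrained price competition \cite{KS}.

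\begin{assumption}\label{as:ration}
\emph{(Efficient rationing):} At prices $\bp$, the purchases solve
\begin{equation}
V(\bp)=\max_{\bq\text{ feasible}}\ \sum_iu_i(x_i)-\sum_jp_jy_j. \label{eq:V}
\end{equation}
A maximizer is called an \emph{outcome at $\bp$}.
\end{assumption}

Suppose that the users' unconstrained best responses can be chosen to fit the supplies. The outcomes are then exactly the best responses that fit, so the game agrees with that of \cite{GHR} at such prices. We do not require the $c_{ij}$ to be random or generic.

\section{Social Optimum}
\label{sec:opt}

\subsection{Social welfare and shadow prices}
The social welfare of $\bq$ is $\sum_iu_i(x_i)$, and its maximum is $W^*=V(\bo)$. We can therefore study the social optimum and Stage II together.

\begin{lemma}\label{lem:kkt}
All outcomes at $\bp$ have the same $\bx$. A feasible $\bq$ is an outcome if and only if some vector $\bpi$ satisfies
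\begin{align}
p_j&\le\pi_j,&&\text{with equality if }y_j<Q_j, \label{eq:k1}\\
c_{ij}\lambda_i&\le\pi_j,&&\text{with equality if }q_{ij}>0, \label{eq:k2}
\end{align}
where $\lambda_i=u_i'(x_i)$. This vector $\bpi=\bpi(\bp)$ is determined by $\bp$.
\end{lemma}

The proof is in Appendix~\ref{app:opt}. We call $\bpi$ the \emph{shadow prices}. From \eqref{eq:k1}, \eqref{eq:k2} and concavity,
\begin{equation}
\sum_jp_jy_j\le\sum_j\pi_jy_j=\sum_i\lambda_ix_i\le\sum_iu_i(x_i)\le W^*. \label{eq:money}
\end{equation}
We mark the quantities at $\bp=\bo$ with a star. In particular, $\bp^*=\bpi(\bo)$ is the vector of market clearing prices of \cite{GHR}. Its entries are positive by \eqref{eq:k2}, so a social optimum uses all the resource.

\subsection{Providers are substitutes}

\begin{lemma}\label{lem:sub}
The following hold for any choice of outcomes.
\begin{enumerate}
\item[(a)] The map $\bpi(\cdot)$ is nondecreasing, and $\bpi(h\bp^*)=h\bp^*$ for $h\ge1$.
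\item[(b)] If $s<s'$ and $\bp_{-j}\ge\bp'_{-j}$, then $y_j(s,\bp_{-j})\ge y_j(s',\bp'_{-j})$.
\item[(c)] $V(s,\bp_{-j})-V(s',\bp_{-j})=\int_s^{s'}y_j(t,\bp_{-j})\,dt$.
\item[(d)] $W^*\le V(\bp)+\sum_j\int_0^{p_j}y_j(t,\bp_{-j})\,dt$.
\end{enumerate}
\end{lemma}

The proof, in Appendix~\ref{app:opt}, rests on the submodularity of the dual of \eqref{eq:V}. Part (d) bounds the optimal welfare in terms of what the providers could sell by cutting prices one at a time.

\section{Analysis of the Two-Stage Game}
\label{sec:game}

\subsection{Strategies of the users in Stage II}
The objective in \eqref{eq:V} is the sum of the users' payoffs. At an outcome, no user can therefore do better with the resource that the others leave. Ties may permit several outcomes, so the users' strategies are described by a Borel map $\bq(\bp)$ that selects one.

\begin{definition}\label{def:spe}
(Equilibrium) A subgame perfect equilibrium consists of such a map and independent random prices $p_1,\dots,p_J$ with
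\begin{equation}
R_j:=\E[p_jy_j(\bp)]\ \ge\ \E[s\,y_j(s,\bp_{-j})] \label{eq:eq}
\end{equation}
for all $j$ and $s\ge0$. It is \emph{pure} if the prices are deterministic. Its welfare is $W=\E\sum_iu_i(x_i)$.
\end{definition}

By independence, almost every price used by provider $j$ earns exactly $R_j$ in expectation.

\subsection{Strategies of the providers in Stage I}

\begin{lemma}\label{lem:basic}
An equilibrium exists. In every equilibrium the prices are bounded, $p_jQ_j\ge R_j\ge p_j^*Q_j$ almost surely, $\sum_jR_j\le W$, and
\begin{equation}
W^*\le W+\sum_jR_j\,\E\ln\frac{p_jQ_j}{R_j}. \label{eq:loss}
\end{equation}
\end{lemma}

See Appendix~\ref{app:game} for the proof. By \eqref{eq:loss}, an upper bound on equilibrium prices gives a bound on the loss. Our first such bound comes from the utilities. A user who chooses $x$ at linear prices spends $xu_i'(x)$, and demand is \emph{elastic} where this spending increases with $x$.

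\begin{definition}\label{def:H}
(Inelastic range) $H$ is the least $h\ge1$ such that, for every user $i$, the function $xu_i'(x)$ is strictly increasing on $\{x>0:u_i'(x)\ge h\lambda_i^*\}$. If there is no such $h$, then $H=\infty$.
\end{definition}

When some $h$ qualifies, a least one exists by continuity of $u_i'$. The condition $H=1$ asks that $xu_i'(x)$ increase on $(0,x_i^*]$, whereas \eqref{eq:rra} makes it increase on $(0,\infty)$. For instance, the saturating utilities $u_i(x)=a_i(1-e^{-x})$ violate \eqref{eq:rra} and have $1+\ln H=\max\{1,\max_ix_i^*\}$.

The next lemma shows that the providers who price above $H\bp^*$ gain as a group by coming down to it.

\begin{lemma}\label{lem:cap}
Let $H<\infty$ and $\bp'=\bp\wedge H\bp^*$, and put $\mathcal T=\{j:p_j>Hp_j^*\}$. Let $\bq$ and $\bq'$ be outcomes at $\bp$ and $\bp'$. If some provider in $\mathcal T$ has positive sales in $\bq$, then
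\[
\sum_{j\in\mathcal T}p_jy_j<\sum_{j\in\mathcal T}p'_jy'_j.
\]
\end{lemma}

\begin{theorem}\label{thm:H}
Under Assumptions \ref{as:u} and \ref{as:ration}:
\begin{enumerate}
\item[(a)] Every equilibrium satisfies $\bp^*\le\bp\le H\bp^*$ almost surely, and
\[
W^*\le(1+\ln H)\,W.
\]
\item[(b)] If $H=1$, then $\bp^*$ is a pure equilibrium however the users break ties. No other equilibrium prices exist, and the outcome is socially optimal.
\item[(c)] For every $J\ge1$ and $1<H<\infty$, the factor in (a) cannot be lowered, even for pure equilibria.
\end{enumerate}
\end{theorem}

Both statements are proved in Appendix~\ref{app:game}. The idea is that a member of $\mathcal T$ who cuts its price alone sells at least as much as when the whole group does. A gain for the group thus yields a profitable deviation.

For channels drawn independently from continuous distributions, the social optimum is almost surely unique \cite[Theorem 3]{GHR}. In that case (b) also determines the equilibrium demand vector.

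The uniqueness in (b) does not need independent prices. Any joint distribution satisfying \eqref{eq:eq} has $R_j\ge p_j^*Q_j$, because a price below $p_j^*$ always sells out. On the other hand, $\bpi\ge\bp^*$ and \eqref{eq:k2} give $\bx\le\bx^*$. When $H=1$, it follows that
\[
\sum_jp_jy_j\le\sum_i\lambda_ix_i\le\sum_i\lambda_i^*x_i^*=\sum_jp_j^*Q_j.
\]
Equality must hold almost surely. This forces $\bx=\bx^*$, then $\by=\bQ$, and finally $\bp=\bpi=\bp^*$.

\section{The Number of Providers}
\label{sec:number}

Theorem~\ref{thm:H} gives no guarantee when $H=\infty$. We now ask when competition alone limits the loss, whatever the utilities are.

\begin{definition}
(Network parameters) The \emph{channel spread}, the \emph{supply ratio} and the \emph{projective diameter} are
\[
\gamma=\max_{i,j,k}\frac{c_{ij}}{c_{ik}},\quad
\mu=\frac{Q_{\max}}{Q_{\min}},\quad
\Delta=\max_{i,i',j,k}\ln\frac{c_{ij}c_{i'k}}{c_{ik}c_{i'j}}.
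\]
\end{definition}

The last quantity is due to Birkhoff \cite{Birkhoff}. It satisfies $\Delta\le2\ln\gamma$, and it does not depend on the units in which the resources are measured.

\subsection{The highest equilibrium price}
Let $\bar p$ be the least number that almost surely bounds all prices in a given equilibrium. Put
\[
K=180\,\mu\gamma^3(1+\ln\gamma).
\]

\begin{lemma}\label{lem:top}
Let $J\ge2$. Suppose that $J\ge1+50\ln\gamma$, or that the equilibrium is pure and $J\ge\Delta$. Then
\[
J\bar p\,Q_{\max}\le KW^*.
\]
\end{lemma}

The proof is in Appendix~\ref{app:number}, and its outline is as follows. If $\bar p$ were much larger, little would be sold near $\bar p$, and one provider could supply all of it. A suitable price cut would win that provider a share of order $1/(1+\ln\gamma)$ of the corresponding revenue. The average provider holds only a share $1/J$. With random prices, the main difficulty is to show that most providers price near $\bar p$ often enough for this comparison to apply.

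\subsection{A threshold for bounded loss}

\begin{theorem}\label{thm:threshold}
Let $J\ge2$.
\begin{enumerate}
\item[(a)] For any number of users and any utilities, the bound
\begin{equation}
W^*\le(10+7\ln\gamma+2\ln\mu)\,W \label{eq:bound}
\end{equation}
holds in every equilibrium if $J\ge1+50\ln\gamma$. It holds in every pure equilibrium if $J\ge\Delta$.
\item[(b)] For every $a>1$ there is a network with $\mu=1$, $\Delta=aJ$ and $\ln\gamma=a(J-1)$ on which the ratio $W^*/W$ of pure equilibria is unbounded as the utilities vary.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Put $b=\bar pQ_{\max}$. Since $t\ln(1/t)\le1/e$, we have
\begin{equation}
z\ln(b/z)\le z\ln\Lambda+b/(e\Lambda)\qquad(z,\Lambda>0). \label{eq:log}
\end{equation}
Apply this to \eqref{eq:loss} with $z=R_j$ and $\Lambda=K$. Lemma~\ref{lem:top} then gives
\[
W^*\le W+W\ln K+W^*/e.
\]
Now \eqref{eq:bound} follows from $1+\ln K\le6.2+\ln\mu+4\ln\gamma$ and $e/(e-1)<1.6$. Part (b) is Example~\ref{ex:cycle} below.
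\end{IEEEproof}

Thus $J\ge\Delta$ is the exact condition for pure equilibria. With channel qualities that vary by a factor of ten, for example, five providers suffice. For general equilibria, the required number of rivals $J-1$ is determined within a factor of $50$.

\subsection{Many providers}
Let $\mathrm{PoA}(J,\gamma,\mu)$ be the supremum of $W^*/W$ over all equilibria of all games with $J$ providers, channel spread at most $\gamma$ and supply ratio at most $\mu$.

\begin{theorem}\label{thm:limit}
For all $\gamma,\mu\ge1$,
\[
\lim_{J\to\infty}\mathrm{PoA}(J,\gamma,\mu)=1+\ln\gamma.
\]
\end{theorem}

The proof is in Appendix~\ref{app:number}. A concentration argument shows that a negligible amount is earned at prices noticeably above $\gamma\min_jR_j/Q_j$. Lemma~\ref{lem:top} keeps those prices from contributing much to \eqref{eq:loss}.

\section{Examples and Discussion}
\label{sec:examples}

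In the examples all $Q_j$ equal $1$, and all users have the same utility. We specify it by the amount $m(\lambda)$ that a user spends when effective resource costs $\lambda$ per unit. In each case the demand $m(\lambda)/\lambda$ falls continuously and strictly from $\infty$ until it reaches $0$. Its inverse is $u'$, so Assumption~\ref{as:u} holds.

We use one consequence of Lemma~\ref{lem:kkt}. If no rival of provider $j$ is sold out, then $j$ earns at most $\sum_im(p_j/c_{ij})$, where the sum is over the users for whom $j$ minimizes $p_k/c_{ik}$. Equality holds if $j$ is not sold out and there are no ties.

\begin{example}\label{ex:tight}
(Tightness of $1+\ln H$ and $1+\ln\gamma$.) Fix $\gamma>1$ and $0<\epsilon<\min\{1,\gamma-1\}$. Take $J$ users with $c_{ii}=1$ and $c_{ij}=1/\gamma$ for $j\ne i$. Let
\[
m(\lambda)=\frac1\gamma\begin{cases}1,&\lambda\le1,\\ \lambda(1+\epsilon-\lambda)^+/\epsilon,&\lambda\ge1.\end{cases}
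\]
When all prices are $1$, each provider earns $1/\gamma$. A price $s\le1/\gamma$ cannot earn more, because the supply is $1$. At a price $s>1/\gamma$, all requests fit and the deviator serves only its own user, who spends at most $1/\gamma$. So we have a pure equilibrium, with $W=J(1+\epsilon/2)/\gamma$.

The social optimum has $q_{ii}=1$ and $\lambda_i^*=1/\gamma$. Hence $H=\gamma$ and $W^*=W+J(\ln\gamma)/\gamma$. As $\epsilon\to0$, the ratio $W^*/W$ tends to $1+\ln\gamma$.
\end{example}

\begin{example}\label{ex:cycle}
(Unbounded loss when $\Delta>J$.) Fix $J\ge2$ and $a>1$, and choose $n$ with $\eta:=e^{a/n}/a<1$. Index the providers by the integers modulo $J$. Provider $l$ has $n$ home users $i=(l,v)$, $1\le v\le n$, with $c_{il}=1$ and
\[
c_{ij}=\exp\bigl(-a(\langle l-j\rangle-1+v/n)\bigr)\qquad(j\ne l).
\]
Here $\langle\cdot\rangle$ is the residue in $\{1,\dots,J-1\}$. Clearly $\ln\gamma=a(J-1)$. For $h=\langle k-j\rangle$, the numbers $\ln(c_{ij}/c_{ik})$ lie in $[-ah,a(J-h)]$ and attain both ends. Hence $\Delta=aJ$.

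Let $\epsilon=(1-\eta)/(J+1)$, $0<\theta<1/J$, and
\[
m(\lambda)=\frac\theta n\begin{cases}\lambda+\epsilon(1-\lambda),&\lambda\le1,\\ \lambda(2-\lambda)^+,&\lambda\ge1.\end{cases}
\]
Total spending never exceeds $J\theta<1$, so by \eqref{eq:money} a provider with price $1$ is never sold out. When all prices are $1$, each provider earns $\theta$. A higher price attracts only home users, who spend at most $\theta$ in total.

Suppose that provider $j$ cuts its price to $e^{-\tau}$. The other providers' home users have offsets $e^{-az/n}$ to $j$, one for each $z=1,\dots,n(J-1)$. It attracts the $N$ of them with $az/n\le\tau$. Its revenue divided by $\theta$ is at most
\[
e^{-\tau}+\epsilon(1-e^{-\tau})+\frac1n\sum_{z=1}^Ne^{az/n-\tau}+\frac{\epsilon N}n.
\]
Comparison with an integral bounds the third term by $\eta(1-e^{-\tau})$. Also
\[
N/n\le\min\{\tau,J-1\}\le J\tau/(1+\tau)\le J(1-e^{-\tau}).
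\]
The total is at most $1$ by the choice of $\epsilon$, so unit prices form an equilibrium.

Since $u'\le2$, we have $W\le2J\theta$. Since $xu'(x)\ge\epsilon\theta/n$ for $x\ge\theta/n$, giving each user $1/n$ units from its home provider shows that $W^*\ge J\epsilon\theta\ln(1/\theta)$. Thus $W^*/W\to\infty$ as $\theta\to0$.
\end{example}

\begin{example}\label{ex:mixed}
(The condition $J\ge\Delta$ is not enough for random prices.) Take the network of Example~\ref{ex:tight} with $J=2$ and $2<\gamma<e$. Then $\Delta=2\ln\gamma<J$. Let $a=\ln2/\ln\gamma<1$, $0<\theta<\gamma^{-2}/2$, and
\[
m(\lambda)=\theta\begin{cases}\max\{1/4,\lambda^a\},&\lambda\le1,\\ \lambda(2-\lambda)^+,&\lambda\ge1.\end{cases}
\]
Both providers draw prices from $[\gamma^{-2},1]$ with the continuous tail function
\[
G(s)=\Pr(p_k\ge s)=\begin{cases}s^{-a}/4,&\gamma^{-2}\le s\le\gamma^{-1},\\ (s^{-a}-1)/2,&\gamma^{-1}\le s\le1.\end{cases}
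\]
No price of at least $\gamma^{-2}$ sells out. A price $s$ therefore earns at most
\[
m(s)G(s/\gamma)+m(\gamma s)G(\gamma s),
\]
with equality for $s\ge\gamma^{-2}$. Recall that $\gamma^a=2$. The expression equals $\theta/2$ for $s^a$ in each of $(0,\frac18]$, $[\frac18,\frac14]$, $[\frac14,\frac12]$ and $[\frac12,1]$, and it is at most $\theta/2$ for $s>1$. So this is an equilibrium. It has $W\le\theta\gamma^2$, while $W^*\ge\frac\theta2\ln\frac4{\theta\gamma^2}$. The ratio is again unbounded as $\theta\to0$.
\end{example}

\subsection{Discussion}
For deterministic prices, our main bounds do not depend on Assumption~\ref{as:ration}. In keeping with \cite{GHR}, let the users ignore the supplies when they make requests. Call $(\bp,\bq)$ an \emph{unrationed equilibrium} if $\bq$ is a feasible vector of such best responses and no provider gains by changing its price. A deviating provider sells the smaller of its supply and the requests it receives.

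\begin{proposition}\label{prop:unrationed}
The bounds of Theorem~\ref{thm:H}(a), and those of Theorem~\ref{thm:threshold}(a) for pure equilibria, hold for unrationed equilibria. If $H=1$, the unrationed equilibria are exactly the pairs $(\bp^*,\bq^*)$ with $\bq^*$ socially optimal.
\end{proposition}

The proof is in Appendix~\ref{app:game}. Feasibility has to be part of this definition. Consider one user with $u(x)=2\sqrt x$ and two providers with $c_{1j}=Q_j=1$. If excess requests were simply discarded, every common price in $(0,1/\sqrt2]$ would be stable when the user splits its request evenly.

\section{Related Work}
\label{sec:related}

The model and the zero-loss theorem under \eqref{eq:rra} are due to Gaji\'c, Huang and Rimoldi \cite{GHR}. With identical channels, the game is the Bertrand--Edgeworth game for a homogeneous good \cite{KS,OP}. In that setting Madden \cite{Madden} showed that elastic demand leads to market clearing prices. Allen and Hellwig \cite{AH} and Vives \cite{Vives} studied convergence to competitive prices in large markets. The case $\gamma=1$ of Theorem~\ref{thm:limit} is a welfare statement of this kind that is uniform over demand curves. B\'enassy \cite{Benassy} related the existence of pure equilibria to the number of firms and to the substitutability of their products.

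For linear Fisher markets, Li and Tang \cite{LT} proved that competitive prices form a maximin equilibrium among sellers, in general not the only one. See also \cite[Appendix F]{CGSS}. Their buyers have fixed budgets, which corresponds to equality in \eqref{eq:rra}. Chaudhury et al.\ \cite{RARE} address the nonexistence of pure equilibria by changing the solution concept. Hajiaghayi and Shin \cite{HS} study the structure and computation of mixed equilibria in Bertrand networks.

The closest efficiency bounds that we know concern pure equilibria. Caragiannis et al.\ \cite{Cara} consider unit-demand buyers and unlimited supply, and obtain a tight ratio equal to the number of buyer types. Babaioff, Nisan and Paes Leme \cite{BNP} obtain logarithmic bounds for indivisible items. Anshelevich and Sekar \cite{AS} bound the loss in networked markets for particular classes of demand functions. In contrast, Theorems \ref{thm:threshold} and \ref{thm:limit} cover mixed equilibria and restrict neither the demand curves nor the number of users.

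Several of our tools are borrowed. Existence comes from Simon and Zame \cite{SZ}, and the lattice argument in Lemma~\ref{lem:sub} follows Topkis \cite{Topkis}. Integrating a no-deviation inequality against $ds/s$ is familiar from the analysis of auctions \cite{ST}. The examples use the classical equal-revenue demand curve. Example~\ref{ex:cycle} is a one-directional variant of Salop's circle \cite{Salop}, and the price distribution in Example~\ref{ex:mixed} is modeled on that of Shilony \cite{Shilony}.

\section{Conclusions and Future Work}
\label{sec:conclusion}

The zero-loss theorem of \cite{GHR} is contained in the case $H=1$ of the tight bound $1+\ln H$. When nothing is known about demand, a number of providers logarithmic in the channel spread keeps the loss bounded. With many providers of comparable size, the worst-case factor approaches $1+\ln\gamma$.

Two questions remain. We have found the exact threshold on $J$ only for pure equilibria. For random prices we know it up to a constant factor, and Example~\ref{ex:mixed} shows that the two thresholds differ. Our results on random prices also use efficient rationing, and we do not know how they change under other rules.

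\appendices

\section{Social Optimum Proofs}
\label{app:opt}

\subsection{Proof of Lemma~\ref{lem:kkt}}
A maximizer exists by compactness, and $\bx$ is unique by strict concavity. Give the constraint $y_j\le Q_j$ the multiplier $\pi_j-p_j\ge0$. Slater's condition holds, so
\begin{align}
V(\bp)&=\min_{\bpi\ge\bp}F(\bpi)-\bp\cdot\bQ, \label{eq:dual}\\
F(\bpi)&=\bpi\cdot\bQ+\sum_i\max_j\phi_i(\pi_j/c_{ij}). \nonumber
\end{align}
Here $\phi_i(\lambda)=\sup_{x\ge0}(u_i(x)-\lambda x)\in[0,\infty]$ is nonincreasing. The KKT conditions \eqref{eq:k1} and \eqref{eq:k2} hold for a feasible $\bq$ exactly when $\bq$ is an outcome and $\bpi$ is a minimizer in \eqref{eq:dual}. If $\pi_j>p_j$, then provider $j$ is sold out and has a customer. Hence $\pi_j=\max\{p_j,\max_ic_{ij}\lambda_i\}$, which proves uniqueness.

\subsection{Proof of Lemma~\ref{lem:sub}}
Consider the function $\max_j\phi_i(\pi_j/c_{ij})$. Its value at $\bpi\wedge\bpi'$ is the larger of its values at $\bpi$ and $\bpi'$. Its value at $\bpi\vee\bpi'$ is at most the smaller. Therefore
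\[
F(\bpi\wedge\bpi')+F(\bpi\vee\bpi')\le F(\bpi)+F(\bpi').
\]
Taking $\bpi=\bpi(\bp)$ and $\bpi'=\bpi(\bp')$ gives
\begin{equation}
V(\bp\wedge\bp')+V(\bp\vee\bp')\le V(\bp)+V(\bp'). \label{eq:submod}
\end{equation}
An outcome at $\bp$ remains feasible at $\bp'$, so we also have
\begin{equation}
V(\bp')\ge V(\bp)+(\bp-\bp')\cdot\by(\bp). \label{eq:subgrad}
\end{equation}

(a) Let $\bp\le\bp'$. Then $\bpi\wedge\bpi'\ge\bp$ and $\bpi\vee\bpi'\ge\bp'$. By the inequality for $F$, both are minimizers of their respective problems. Uniqueness gives $\bpi\wedge\bpi'=\bpi$.

For the second claim, scale down each user's socially optimal purchases so that $x_i$ maximizes $u_i(x)-h\lambda_i^*x$. Then \eqref{eq:k1} and \eqref{eq:k2} hold with $\bp=\bpi=h\bp^*$.

(b) By \eqref{eq:subgrad}, \eqref{eq:submod} and \eqref{eq:subgrad} again,
\begin{align*}
(s'-s)\,y_j(s,\bp_{-j})&\ge V(s,\bp_{-j})-V(s',\bp_{-j})\\
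&\ge V(s,\bp'_{-j})-V(s',\bp'_{-j})\\
&\ge(s'-s)\,y_j(s',\bp'_{-j}).
\end{align*}

(c) The function $V$ is convex and Lipschitz. By \eqref{eq:subgrad}, $-y_j$ is a subgradient in the $j$th coordinate.

(d) Let $\bp^{(j)}$ be $\bp$ with its first $j$ coordinates set to zero. By \eqref{eq:submod},
\[
V(\bp^{(j)})-V(\bp^{(j-1)})\le V(0,\bp_{-j})-V(\bp).
\]
Sum over $j$ and apply (c).

\section{Two-Stage Game Proofs}
\label{app:game}

\subsection{Proof of Lemma~\ref{lem:basic}}
Since $\bpi\ge\bp^*$, any price below $p_j^*$ sells out. Hence $R_j\ge p_j^*Q_j>0$. Almost every price in use earns $R_j$, so $p_jQ_j\ge R_j$. The inequality $\sum_jR_j\le W$ follows from \eqref{eq:money}.

A customer $i$ of provider $j$ has $\lambda_i\ge p_j/c_{ij}$, so $x_i\le c_{ij}W^*/p_j$ by \eqref{eq:money}. That customer pays at most $u_i(x_i)$. Thus
\[
p_jy_j\le\sum_iu_i(c_{ij}W^*/p_j),
\]
which tends to $0$ as $p_j\to\infty$. Choose $P\ge\max_jp_j^*$ so that, for every $j$, a price above $P$ always earns less than $p_j^*Q_j$. Equilibrium prices are then at most $P$.

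For existence we use the theorem of Simon and Zame \cite{SZ}. It applies to finitely many players with compact metric strategy sets and a bounded, upper hemicontinuous payoff correspondence with nonempty compact convex values. It states that some Borel selection of the payoffs admits a Nash equilibrium in mixed strategies.

Take the strategy sets $[0,P]$, and assign to $\bp$ the revenue vectors of all outcomes at $\bp$. The outcomes form nonempty compact convex sets with a closed graph, and revenue is linear in $\bq$. So the hypotheses hold. Let $\bq(\bp)$ be the outcome of least Euclidean norm among those with the selected revenues. Outside $[0,P]^J$, take the least-norm outcome. This is a Borel map. In the restricted equilibrium $R_j\ge p_j^*Q_j$, so no deviation above $P$ is profitable.

Finally, \eqref{eq:eq} gives $\E\,y_j(t,\bp_{-j})\le\min\{Q_j,R_j/t\}$. By independence,
\[
\E\Bigl[\int_0^{p_j}y_j(t,\bp_{-j})\,dt\Bigm|p_j\Bigr]\le R_j+R_j\ln\frac{p_jQ_j}{R_j}.
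\]
Take expectations in Lemma~\ref{lem:sub}(d) and use $\E V(\bp)=W-\sum_jR_j$. This proves \eqref{eq:loss}.

\subsection{Proof of Lemma~\ref{lem:cap}}
Primes refer to $\bp'$. By Lemma~\ref{lem:sub}(a), $\bpi'\le\bpi$ and $\bpi'\le H\bp^*$. So $\pi_j'=p_j'<\pi_j$ for $j\in\mathcal T$. Put
\[
\mathcal S=\{k:\pi_k>\pi_k'\}\supseteq\mathcal T,\qquad
\mathcal U=\{i:\lambda_i>\lambda_i'\}.
\]
Lemma~\ref{lem:kkt} gives three facts.
\begin{enumerate}
\item If $k\in\mathcal S\setminus\mathcal T$, then $\pi_k>\pi_k'\ge p_k$, so $y_k=Q_k$.
\item If $k\in\mathcal S$ and $q_{ik}>0$, then $c_{ik}\lambda_i=\pi_k>\pi_k'\ge c_{ik}\lambda_i'$, so $i\in\mathcal U$. In particular, $\mathcal U$ is nonempty.
\item If $i\in\mathcal U$ and $q_{ik}'>0$, then $\pi_k\ge c_{ik}\lambda_i>c_{ik}\lambda_i'=\pi_k'$, so $k\in\mathcal S$.
\end{enumerate}

Let $\omega_k=\pi_k'$ for $k\in\mathcal T$, and $\omega_k=\pi_k$ otherwise. We claim that
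\[
\lambda_ix_i<\sum_k\omega_kq'_{ik}\qquad(i\in\mathcal U).
\]
Note that $x_i<x_i'$ for such a user. If $i$ buys from some $j\in\mathcal T$ in $\bq'$, then $\lambda_i'=Hp_j^*/c_{ij}\ge H\lambda_i^*$. Definition~\ref{def:H} gives
\[
\lambda_ix_i<\lambda_i'x_i'=\sum_k\pi_k'q'_{ik}\le\sum_k\omega_kq'_{ik}.
\]
Otherwise $\sum_k\omega_kq'_{ik}=\sum_k\pi_kq'_{ik}\ge\lambda_ix_i'>\lambda_ix_i$. This proves the claim.

Facts 2) and 3) now yield
\[
\sum_{k\in\mathcal S}\pi_ky_k\le\sum_{i\in\mathcal U}\lambda_ix_i<\sum_{k\in\mathcal S}\omega_ky_k'.
\]
By fact 1), each term with $k\notin\mathcal T$ is at least as large on the left as on the right. Remove these terms and use $p_k\le\pi_k$.

\subsection{Proof of Theorem~\ref{thm:H}}
(a) Lemma~\ref{lem:basic} gives $\bp\ge\bp^*$, and we may assume $H<\infty$. Define $\mathcal T$ and $\bp'$ from the random vector $\bp$ as in Lemma~\ref{lem:cap}. The event $j\in\mathcal T$ depends only on $p_j$. For $s<Hp_j^*$, \eqref{eq:eq} and Lemma~\ref{lem:sub}(b) give
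\begin{align*}
\E[p_jy_j(\bp)\ind{j\in\mathcal T}]&=R_j\Pr(j\in\mathcal T)\\
&\ge\E[s\,y_j(s,\bp_{-j})\ind{j\in\mathcal T}]\\
&\ge\E[s\,y_j(\bp')\ind{j\in\mathcal T}].
\end{align*}
Let $s\uparrow Hp_j^*$ and sum over $j$ to get
\[
\E\sum_{j\in\mathcal T}p_jy_j(\bp)\ge\E\sum_{j\in\mathcal T}p_j'y_j(\bp').
\]
By Lemma~\ref{lem:cap}, this is possible only if the providers in $\mathcal T$ almost surely sell nothing. Then $R_j\Pr(j\in\mathcal T)=0$ for each $j$, so $\bp\le H\bp^*$ almost surely. Hence $p_jQ_j/R_j\le H$, and \eqref{eq:loss} gives the welfare bound.

(b) A social optimum is an outcome at $\bp^*$. So every outcome at $\bp^*$ has $\bx=\bx^*$, is socially optimal, and sells all the resource. A lower price cannot earn more than $p_j^*Q_j$. Neither can a higher one, by Lemma~\ref{lem:cap} with $\mathcal T=\{j\}$. Uniqueness follows from (a).

(c) See Example~\ref{ex:tight}.

\subsection{Proof of Proposition~\ref{prop:unrationed}}
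In an unrationed equilibrium, $\bq$ is an outcome at $\bp$ and $\bp=\bpi(\bp)\ge\bp^*$. Suppose that provider $j$ cuts its price to $s<p_j$. Exclude the finitely many $s$ at which some user is indifferent between $j$ and a rival. Users who prefer $j$ request only from $j$, and the others can keep their old requests.

If the requests to $j$ total at most $Q_j$, all requests fit and form an outcome. Otherwise $j$ sells $Q_j$. In both cases it sells at least as much as in some outcome at $(s,\bp_{-j})$. Approaching any price from below and using Lemma~\ref{lem:sub}(b), we obtain \eqref{eq:eq} for all $s<p_j$ and all outcomes.

For deterministic prices $\bp\ge\bp^*$, the proofs of the inequalities in Lemma~\ref{lem:basic}, of Theorem~\ref{thm:H}(a) and of Lemma~\ref{lem:top} use only such price cuts. The bounds follow, and so does uniqueness when $H=1$.

It remains to check $(\bp^*,\bq^*)$ when $H=1$. A price cut cannot help a sold-out provider. A user who still requests from $j$ after a price increase strictly preferred $j$ at $\bp^*$, and so bought only from $j$. Since $H=1$, that user now spends less. Hence an increase does not help either.

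\section{Proofs on the Number of Providers}
\label{app:number}

By \eqref{eq:k2}, every outcome satisfies
\begin{equation}
y_j>0\ \Longrightarrow\ \pi_j\le\gamma\pi_k\ \text{ for all }k. \label{eq:spread}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:top} when $J\ge1+50\ln\gamma$}
Fix $g>\gamma$ and put
\[
L=\ln g,\quad\kappa=\frac e{e-1},\quad\ell_n=\bar p\,g^{-n},\quad D=\frac{W^*}{\ell_3Q_{\min}}.
\]
We will show that
\begin{equation}
J\le\kappa(1+11L)+6(1+L)D. \label{eq:key}
\end{equation}
This suffices. Indeed, for $J\ge2$ the hypothesis gives
\[
\kappa(1+11\ln\gamma)\le0.61\kappa J\le29J/30.
\]
Letting $g\downarrow\gamma$ in \eqref{eq:key} then yields
\[
J\bar pQ_{\min}\le180\gamma^3(1+\ln\gamma)W^*.
\]

Since \eqref{eq:key} is trivial for $D\ge J-1$, assume $D<J-1$. Write $G_k(t)=\Pr(p_k\ge t)$ and
\[
\beta_k=1-G_k(\ell_2)/G_k(\ell_3),
\]
with $\beta_k=1$ if $G_k(\ell_3)=0$.

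\emph{Step 1: When a high price sells, few prices are low.}
Let $t\ge\ell_3$, and suppose that some provider has positive sales at a price of at least $\gamma t$. By \eqref{eq:spread}, all shadow prices are at least $t$. A provider with $p_k<t$ is then sold out, with $\pi_ky_k\ge\ell_3Q_{\min}$. By \eqref{eq:money}, at most $D$ providers have prices below $t$.

Since $\gamma\ell_1<\bar p$ and all $R_j>0$, this situation occurs with positive probability for $t=\ell_1$. As $D<J-1$, at least two providers have $G_j(\ell_1)>0$.

\emph{Step 2: The sum of the $\beta_k$ is small.}
Let $G_j(\ell_1)>0$, and choose a price $t\in[\ell_1,\bar p]$ that earns $R_j$. For $k\ne j$, put $\hat p_k=p_k$ if $p_k<\ell_3$, and $\hat p_k=\bar p$ otherwise. Let
\[
f=y_j(\ell_2,\hat{\bp}_{-j}),\qquad N=|\{k\ne j:p_k<\ell_2\}|.
\]
Lemma~\ref{lem:sub}(b) and Step 1 give $y_j(t,\bp_{-j})\le f\,\ind{N\le D}$.

We also have $y_j(\ell_4,\bp_{-j})\ge f$. This is clear if $j$ is sold out at $(\ell_4,\bp_{-j})$. Otherwise $\pi_j=\ell_4$, and by \eqref{eq:spread} no provider with a price of at least $\ell_3$ sells anything. Raising those prices to $\bar p$ keeps the outcome optimal, and Lemma~\ref{lem:sub}(b) applies.

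Together with \eqref{eq:eq}, the two comparisons give
\begin{equation}
\ell_4\,\E f\le R_j\le\bar p\;\E\bigl[f\Pr(N\le D\mid\hat{\bp}_{-j})\bigr]. \label{eq:sandwich}
\end{equation}
In particular, $\E f>0$. Given $\hat{\bp}_{-j}$, the events $p_k<\ell_2$ are independent, and each has probability $\beta_k$ or $1$. Hence
\begin{align*}
\Pr(N\le D\mid\hat{\bp}_{-j})&\le e^D\,\E[e^{-N}\mid\hat{\bp}_{-j}]\\
&\le\exp\Bigl(D-\kappa^{-1}\sum_{k\ne j}\beta_k\Bigr).
\end{align*}
By \eqref{eq:sandwich}, the last quantity is at least $g^{-4}$. So $\sum_{k\ne j}\beta_k\le\kappa(D+4L)$. Step 1 supplies two choices of $j$, and therefore
\begin{equation}
\sum_k\beta_k\le2\kappa(D+4L). \label{eq:beta}
\end{equation}

\emph{Step 3: One provider can take over the expensive sales.}
Let $B=\sum_lp_ly_l\ind{p_l\ge\ell_2}$. Then
\[
\E B=\sum_lR_lG_l(\ell_2)>0.
\]
Fix a realization and a provider $k$ with $p_k\ge\ell_3$, and lower its price to $\sigma=\ell_3/e$. Starting from the old outcome, move to $k$ the purchases made from other providers with $p_l\ge\ell_2$, keeping every $x_i$ fixed. Stop when all of them have been moved or $k$ is full.

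Each unit that $k$ now supplies costs $\sigma$ and replaces a payment of at least $\ell_3=e\sigma$. For its old sales this holds because $p_k\ge\ell_3$. For the moved purchases it holds because $p_lc_{ik}/c_{il}\ge\ell_2/\gamma$. So the users save at least a fraction $1/\kappa$ of the replaced payments, which total at least $\min\{B,\ell_3Q_{\min}\}$. Since $B\le W^*=D\ell_3Q_{\min}$, we get
\[
V(\sigma,\bp_{-k})-V(\bp)\ge\frac B{\kappa(1+D)}.
\]
By Lemma~\ref{lem:sub}(c) and \eqref{eq:eq}, the expectation of the left side given $p_k$ is at most $R_k\ln(p_k/\sigma)\le R_k(1+3L)$. Thus
\begin{equation}
\E[B\ind{p_k\ge\ell_3}]\le\kappa(1+D)(1+3L)R_kG_k(\ell_3). \label{eq:steal}
\end{equation}

\emph{Step 4: Summation.}
Multiply \eqref{eq:steal} by $1-\beta_k$ and sum over $k$. The right side becomes $\kappa(1+D)(1+3L)\,\E B$. Whenever $B>0$, Step 1 with $t=\ell_3$ shows that
\[
\sum_k(1-\beta_k)\ind{p_k\ge\ell_3}\ge J-D-\sum_k\beta_k.
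\]
Divide by $\E B$ and use \eqref{eq:beta}:
\[
J\le\kappa(1+D)(1+3L)+D+2\kappa(D+4L).
\]
Since $1+3\kappa<6$, this implies \eqref{eq:key}.

\subsection{Proof of Lemma~\ref{lem:top} for pure equilibria with $J\ge\Delta$}
By the preceding case we may assume $J<1+50\ln\gamma$. It is then enough to prove $\bar pQ_{\min}\le\gamma^3W^*$. Suppose that this fails.

Every provider has positive sales, since $R_j>0$. By \eqref{eq:spread}, all shadow prices are at least $\bar p/\gamma$. By \eqref{eq:money}, nobody is sold out, so $p_k=\pi_k\ge\bar p/\gamma$ for all $k$. Because $e^\Delta\le\gamma^2$, there is a $\delta>0$ such that all prices stay above $W^*/Q_{\min}$ when one of them is cut by a factor of at most $e^{\Delta+\delta}$. Nobody is sold out after such a cut either.

Fix $j$. For each user with $x_i>0$, put
\[
w_i=\lambda_ix_i,\qquad\tau_i=\ln\frac{p_j}{c_{ij}\lambda_i}\ge0.
\]
Suppose that $j$ charges $p_je^{-\tau}$ with $\tau_i<\tau\le\Delta+\delta$. Then user $i$ buys only from $j$, obtains at least $x_i$, and pays at least $w_ie^{\tau_i-\tau}$. Using \eqref{eq:eq} and taking limits from the right,
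\[
\rho(\tau):=\sum_{i:\tau_i\le\tau}w_ie^{\tau_i-\tau}\le R_j\qquad(0\le\tau\le\Delta).
\]
Consequently, for $0\le t\le\Delta$,
\begin{equation}
\sum_{i:\tau_i\le t}w_i=\rho(t)+\int_0^t\rho(\tau)\,d\tau\le R_j(1+t). \label{eq:rho}
\end{equation}
The inequality is strict for $t>0$, since $\rho$ is strictly decreasing near $0$.

Let $t_{jk}$ be the largest $\tau_i$ among the customers of provider $k$, that is,
\[
t_{jk}=\max_{i:q_{ik}>0}\ln\frac{p_jc_{ik}}{p_kc_{ij}}\ge0.
\]
Then $t_{jj}=0$ and $t_{jk}+t_{kj}\le\Delta$. The left side of \eqref{eq:rho} is at least the total revenue of the providers $l$ with $t_{jl}\le t$, and these include $j$. Taking $t=t_{jk}$ for $k\ne j$ shows first that $t_{jk}>0$, and then that
\[
\sum_{l\ne j:\ t_{jl}\le t_{jk}}R_l<R_j\,t_{jk}.
\]

Put $R=\sum_kR_k$ and $M=\sum_kR_k^2$. Multiply the last inequality by $R_k$ and sum over $k\ne j$. On the left, each square $R_k^2$ and each unordered pair of providers other than $j$ occurs at least once. Hence
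\[
\tfrac12\bigl[(R-R_j)^2+M-R_j^2\bigr]<\sum_{k\ne j}R_jR_kt_{jk}.
\]
Now sum over $j$ and use $t_{jk}+t_{kj}\le\Delta\le J$:
\[
\tfrac12\bigl[(J-2)R^2+JM\bigr]<\tfrac J2(R^2-M).
\]
This says that $JM<R^2$, which contradicts the Cauchy--Schwarz inequality.

\subsection{Proof of Theorem~\ref{thm:limit}}
The lower bound is trivial for $\gamma=1$, and follows from Example~\ref{ex:tight} otherwise. For the upper bound, let $J$ be large enough for Lemma~\ref{lem:top} to apply, and fix an equilibrium. Number the providers so that $r=R_1/Q_1$ is the least of the $R_j/Q_j$. Put
\begin{gather*}
b=\bar pQ_{\max},\qquad\epsilon=J^{-1/5},\\
s_0=(1+\epsilon)r,\qquad s_1=(1+\epsilon)\gamma s_0.
\end{gather*}
We claim that
\begin{equation}
A:=\sum_kR_k\Pr(p_k>s_1)\le8bJ^{4/5}. \label{eq:A}
\end{equation}
We may assume $s_1<\bar p$, since otherwise $A=0$.

For $\bp\in[0,\bar p]^J$, obtain $\bp^\downarrow$ by dividing every price above $s_1$ by $1+\epsilon$. Let $Z(\bp)=V(\bp^\downarrow)-V(\bp)\ge0$. By \eqref{eq:subgrad}, $\E Z\ge\epsilon A/2$. By Lemma~\ref{lem:sub}(c), changing one price changes $Z$ by at most $2b$.

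Let $Z_0=Z(s_0,\bp_{-1})$. By \eqref{eq:eq}, provider $1$ sells out at price $s_0$ with probability at most $1/(1+\epsilon)$. When it does not sell out, every $k$ with $p_k>s_1$ satisfies
\[
c_{ik}\lambda_i\le\gamma s_0<p_k^\downarrow\quad\text{for all }i.
\]
These providers sell nothing, and \eqref{eq:k1} and \eqref{eq:k2} still hold when their prices and shadow prices are lowered to $p_k^\downarrow$. Then $Z_0=0$. Hence $\Pr(Z_0=0)\ge\epsilon/2$.

By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, a function of at most $J$ independent variables that changes by at most $2b$ with each variable has variance at most $2Jb^2$. Chebyshev's inequality now gives $\E Z_0\le2b\sqrt{J/\epsilon}$. Therefore
\[
\epsilon A/2\le\E Z\le2b+\E Z_0\le4b\sqrt{J/\epsilon},
\]
which is \eqref{eq:A}.

In \eqref{eq:loss}, the logarithm is at most $\ln(s_1/r)\le\ln\gamma+2\epsilon$ when $p_j\le s_1$. Otherwise it is at most $\ln(b/R_j)$, and we apply \eqref{eq:log} with $\Lambda=J$. This gives
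\[
W^*\le(1+\ln\gamma+2\epsilon)W+A\ln J+b.
\]
Lemma~\ref{lem:top} gives $b\le KW^*/J$. With \eqref{eq:A}, we conclude that
\[
\bigl(1-9KJ^{-1/5}\ln J\bigr)W^*\le\bigl(1+\ln\gamma+2J^{-1/5}\bigr)W.
\]
Since $K$ depends only on $\gamma$ and $\mu$ and increases in both, the theorem follows.

\begin{thebibliography}{99}

\bibitem{GHR} V.~Gaji\'c, J.~Huang, and B.~Rimoldi, ``Competition of wireless providers for atomic users,'' \emph{IEEE/ACM Trans. Netw.}, vol.~22, no.~2, pp.~512--525, 2014. Theorem numbers refer to the 2010 preprint, arXiv:1007.1087.

\bibitem{KS} D.~M. Kreps and J.~A. Scheinkman, ``Quantity precommitment and Bertrand competition yield Cournot outcomes,'' \emph{Bell J. Econ.}, vol.~14, pp.~326--337, 1983.

\bibitem{Birkhoff} G.~Birkhoff, ``Extensions of Jentzsch's theorem,'' \emph{Trans. Amer. Math. Soc.}, vol.~85, 1957.

\bibitem{OP} M.~J. Osborne and C.~Pitchik, ``Price competition in a capacity-constrained duopoly,'' \emph{J. Econ. Theory}, vol.~38, 1986.

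\bibitem{Madden} P.~Madden, ``Elastic demand, sunk costs and the Kreps--Scheinkman extension of the Cournot model,'' \emph{Econ. Theory}, vol.~12, 1998.

\bibitem{AH} B.~Allen and M.~Hellwig, ``Bertrand--Edgeworth oligopoly in large markets,'' \emph{Rev. Econ. Stud.}, vol.~53, 1986.

\bibitem{Vives} X.~Vives, ``Rationing rules and Bertrand--Edgeworth equilibria in large markets,'' \emph{Econ. Lett.}, vol.~21, 1986.

\bibitem{Benassy} J.-P. B\'enassy, ``Market size and substitutability in imperfect competition: A Bertrand--Edgeworth--Chamberlin model,'' \emph{Rev. Econ. Stud.}, vol.~56, 1989.

\bibitem{LT} J.~Li and P.~Tang, ``Price competition in linear Fisher markets: Stability, equilibrium and personalization,'' arXiv:2407.11869, 2024.

\bibitem{CGSS} B.~R. Chaudhury, J.~Garg, E.~Sharma, and J.~Song, ``Equilibrium pricing in oligopolistic data markets,'' arXiv:2608.14018, 2026.

\bibitem{RARE} B.~R. Chaudhury, J.~Garg, X.~Huang, and E.~Sharma, ``RARE: Response-aware rational equilibrium in budget-constrained pricing games,'' arXiv:2610.38897, 2026.

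\bibitem{HS} M.~Hajiaghayi and S.~Shin, ``Settling the time and structural complexity of Bertrand networks,'' arXiv:2611.22216, 2026.

\bibitem{Cara} I.~Caragiannis, X.~Chatzigeorgiou, P.~Kanellopoulos, G.~A. Krimpas, N.~Protopapas, and A.~A. Voudouris, ``Efficiency and complexity of price competition among single-product vendors,'' arXiv:1502.03945, 2015.

\bibitem{BNP} M.~Babaioff, N.~Nisan, and R.~Paes Leme, ``Price competition in online combinatorial markets,'' arXiv:1401.1559, 2014.

\bibitem{AS} E.~Anshelevich and S.~Sekar, ``Price competition in networked markets: How do monopolies impact social welfare?'' arXiv:1410.1113, 2014.

\bibitem{SZ} L.~K. Simon and W.~R. Zame, ``Discontinuous games and endogenous sharing rules,'' \emph{Econometrica}, vol.~58, pp.~861--872, 1990.

\bibitem{Topkis} D.~M. Topkis, ``Minimizing a submodular function on a lattice,'' \emph{Oper. Res.}, vol.~26, 1978.

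\bibitem{ST} V.~Syrgkanis and \'E.~Tardos, ``Composable and efficient mechanisms,'' in \emph{STOC}, 2013.

\bibitem{Salop} S.~C. Salop, ``Monopolistic competition with outside goods,'' \emph{Bell J. Econ.}, vol.~10, 1979.

\bibitem{Shilony} Y.~Shilony, ``Mixed pricing in oligopoly,'' \emph{J. Econ. Theory}, vol.~14, 1977.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\end{thebibliography}
\end{document}
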